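\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tn}{\mathsf{t}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{stat}[1]{\begin{leftbar}\noindent\textbf{#1.}}{\end{leftbar}}
\title{\textbf{Asymptotic stability of solitary waves for the 1D near-cubic Schr\"odinger equation beyond small frequencies and repulsive perturbations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textsc{Abstract.} We study the equation $i\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi-g(|\psi|^2)\psi=0$ in $H^1(\R)$. For $g$ of class $C^1$ and at any frequency, a solitary wave satisfying the Vakhitov--Kolokolov condition is shown to be asymptotically stable if it has neither internal mode nor resonance. These conditions are equivalent to the positivity of an explicit quadratic form. We also treat one internal mode, with no parity assumption on the data, and compute the Fermi golden rule constant in closed form. It follows that small solitary waves are asymptotically stable for power-like $g$ of either sign. Among analytic near-cubic equations, the cubic one is the only exception.
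\end{quote}

This paper concerns the solutions of
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi-g(|\psi|^2)\psi=0,\qquad (t,x)\in\R\times\R,
\end{equation}
that start near a solitary wave in the energy space. Our standing hypothesis on the real function $g$ is
\[
(H)\qquad g\in C^1((0,\infty)),\quad g(0)=0,\quad |g(s)|+|sg'(s)|\le Cs^\delta\ \text{ on $(0,1]$, for some }\delta\in(0,\tfrac12].
\]
It involves no smallness. Put $f(s)=s-g(s)$, $F(s)=\int_0^sf$, $G(s)=\int_0^sg$ and $h(u)=f(|u|^2)u$. Since $h$ is $C^1$ on $\C=\R^2$, the Cauchy problem is locally well posed in $H^1$, and mass, momentum and energy are conserved \cite{Ca}.

Call $\omega>0$ \emph{admissible} if the equation $F(s)=\omega s$ has a smallest positive root $s_\omega$ and $f(s_\omega)>\omega$. By \cite{BL}, this is the condition for $\phi''=\omega\phi-h(\phi)$ to have a positive even solution $\phi_\omega\in H^1$. This solution is unique, decreases exponentially on $(0,\infty)$, and $\phi_\omega(0)^2=s_\omega$. The Vakhitov--Kolokolov condition (VK) is $\frac{d}{d\omega}\int\phi_\omega^2>0$. Under it, the Lyapunov argument of \cite{We2,GSS}, which needs only a $C^2$ energy, gives the following.

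\begin{stat}{Proposition 1}
Let $\omega_0$ be admissible and satisfy (VK). If $\epsilon=\|\psi_0-\phi_{\omega_0}\|_{H^1}$ is small enough, the solution with $\psi(0)=\psi_0$ is global and $\sup_t\inf_{\gamma,y}\|\psi(t,\cdot+y)-e^{i\gamma}\phi_{\omega_0}\|_{H^1}\le C\epsilon$.
\end{stat}

We say that $\phi_{\omega_0}$ is \emph{asymptotically stable} if, for every $\psi_0\in H^1(\R)$ close enough to it, there are $\beta_+\in\R$, $\omega_+>0$ and $C^1$ functions $y,\gamma$ such that, for every bounded interval $I$,
\begin{equation}\label{AS}
\lim_{t\to+\infty}\ \sup_{x\in I}\big|\psi(t,x+y(t))-e^{i\gamma(t)}e^{i\beta_+x}\phi_{\omega_+}(x)\big|=0 .
\end{equation}
This fails for $g=0$, because of two-soliton solutions; see the introduction of \cite{Ma1}. Martel \cite{Ma1} proved it for $g(s)=s^2$ and $\omega_0\le\frac18$. Rialland \cite{R1} proved it for small $\omega_0$, for $C^5$ perturbations obeying a repulsivity hypothesis.

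Perturbations of the opposite sign create an internal mode \cite{PKA,CoG}. In that situation \eqref{AS} was obtained for \emph{even} data by Martel \cite{Ma2} ($g=-s^2$, $\omega_0$ small), by Cuccagna and Maeda \cite{CM} (pure powers close to the cubic one), and by Rialland \cite{R2}. The last paper assumes a Fermi golden rule, which for $g=-s^\sigma$ is proved there for $\sigma$ near $1$ and checked numerically for other $\sigma>1$. Martel conjectured stability for generic small perturbations of the cubic equation; see the discussion in \cite{CM}. For data in weighted spaces, stronger conclusions are known \cite{CG,Li}.

The linearization at $\phi=\phi_\omega$ involves $L_-=-\partial_x^2+\omega-f(\phi^2)$, $L_+=L_--2\phi^2f'(\phi^2)$ and the system
\begin{equation}\label{sysL}
L_-X=\lambda Y,\qquad L_+Y=\lambda X .
\end{equation}
A non-zero bounded solution is an \emph{internal mode} if $0<\lambda<\omega$, and a \emph{resonance} if $\lambda=\omega$. Internal modes are counted with multiplicity. We use two spectral hypotheses on an admissible frequency.
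\begin{itemize}
\item[$(\Sigma_0)$] (VK) holds, and there is no internal mode and no resonance.
\item[$(\Sigma_1)$] $g\in C^2((0,\infty))$ and $g^{(k)}(s)=O(s^{1-k})$ at $0$ for $k\le2$. (VK) holds, there is no resonance, and there is exactly one internal mode $(X,Y,\lambda)$, taken real. For some bounded solution $(\tilde X,\tilde Y)$ of \eqref{sysL} with $2\lambda$ in place of $\lambda$,
\begin{equation}\label{FGR}
\Gamma:=\frac14\int\Big[\phi f'(\phi^2)(3Y^2-X^2)+2\phi^3f''(\phi^2)Y^2\Big]\tilde Y+\frac12\int\phi f'(\phi^2)XY\tilde X\ne0 .
\end{equation}
\end{itemize}
As in \cite{R1}, introduce the potentials
\[
a^+=-g(\phi^2)+2\frac{G(\phi^2)}{\phi^2},\qquad a^-=-5g(\phi^2)+2\phi^2g'(\phi^2)+6\frac{G(\phi^2)}{\phi^2}.
\]
On the space $\mathcal X$ of real pairs $(V,W)$ with $V',W',V-W\in L^2$, define
\[
\cQ_\omega(V,W)=\int (V')^2+(W')^2+\omega(V-W)^2+a^-V^2+a^+W^2 .
\]

\begin{stat}{Theorem 1}
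Assume $(H)$ and let $\omega$ be admissible.

(i) Under (VK), the number of internal modes is the negative index of $\cQ_\omega$, and there is a resonance if and only if $\cQ_\omega$ has a non-trivial kernel.

(ii) $(\Sigma_0)$ holds if and only if $\cQ_\omega$ is positive definite.

(iii) This is the case if $a^+\not\equiv0$, $\omega+a^+>0$ and $(\omega+a^+)(\omega+a^-)\ge\omega^2$ on $\R$.
\end{stat}

\begin{stat}{Theorem 2}
Assume $(H)$. If an admissible frequency $\omega_0$ satisfies $(\Sigma_0)$ or $(\Sigma_1)$, then $\phi_{\omega_0}$ is asymptotically stable.
\end{stat}

For small frequencies, these hypotheses can be checked whatever the sign of the perturbation.

\begin{stat}{Theorem 3}
Let $g\in C^1([0,\infty))$ with $g(0)=g'(0)=0$, and let $\omega>0$ be small enough.

(i) Put $\mu_\omega=\sup_x(|a^+|+|a^-|)/\phi_\omega^2$. There is an absolute constant $C_0$ such that $\int(a^++a^-)>C_0\mu_\omega^2\sqrt\omega$ implies $(\Sigma_0)$.

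(ii) Suppose that $g\in C^2((0,\infty))$ and $g''(s)\sim a\sigma(\sigma-1)s^{\sigma-2}$ at $0$, with $a\ne0$ and $\sigma>1$. Then $(\Sigma_0)$ holds if $a>0$, and $(\Sigma_1)$ holds if $a<0$. In both cases $\phi_\omega$ is asymptotically stable.

In particular, if $g$ is analytic at $0$, the small solitary waves are asymptotically stable if and only if $g\not\equiv0$ near $0$.
\end{stat}

\emph{Remarks.}
\begin{itemize}
\item Theorems 2 and 3(i) contain the stability theorem of \cite{R1}. That paper assumes $\int(a^++a^-)/(\varepsilon_\omega^2\sqrt\omega)\to+\infty$, where $\varepsilon_\omega=\sup_{s\le3\omega}|sg''(s)|$. Viewing $a^\pm$ as functions of $s=\phi^2$, we have $(sa^+)''=-sg''$ and $a^-=3a^++2(sg'-g)$, whence $\mu_\omega\le4\varepsilon_\omega$.
\item Theorem 3(ii) covers every smooth $g$ with $g(0)=g'(0)=0$ that is not flat at $0$. For small solitary waves, this is a precise form of Martel's conjecture. It uses neither symmetry of the data nor numerics.
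\item The cubic equation shows that resonances cannot simply be allowed in Theorem 2. We do not treat resonant frequencies, several internal modes, or a mode with $2\lambda\le\omega$. In particular, we do not decide whether $g\not\equiv0$ near $0$ suffices for flat or oscillating $g$. Nor do we prove convergence in $H^1_{\rm loc}$, which is conjectured in \cite{Ma1}.
\end{itemize}

Here is what Theorems 1 and 2 give for a defocusing power, away from small frequencies.

\begin{stat}{Corollary 1}
Let $g(s)=s^\sigma$. If $0<\sigma\le\frac12$, then $\phi_\omega$ is asymptotically stable for every $\omega>0$. If $\sigma>1$, the admissible frequencies form an interval $(0,\omega_{\max})$, and $\phi_\omega$ is asymptotically stable for
\[
0<\omega\le\frac{2\sigma-1}{4\sigma+2}\Big(\frac{\sigma+1}{2\sigma+1}\Big)^{1/(\sigma-1)} .
\]
The number of internal modes tends to infinity as $\omega\uparrow\omega_{\max}$.
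\end{stat}

For the cubic--quintic equation, $\omega_{\max}=\frac3{16}=0.1875$, and the range $(0,\frac18]$ of \cite{Ma1} becomes $(0,0.18]$. The absence of internal modes does not extend to the whole interval. This agrees with the acoustic picture of flat-top solitons in physics (see \cite{AAA} in dimension two).

Section 1 collects preliminaries, including the factorization of \cite{CGNT,Ma1,R1}. Section 2 proves Theorem 1 and Corollary 1, and Section 3 proves Theorem 2. There, the virial estimate follows \cite{KMM,Ma1} and the damping functional follows \cite{KM,Ma2}. The idea of replacing a second virial estimate by a smoothing estimate for the truncated solution is due to Cuccagna and Maeda \cite{CM}, who point out that it is largely non-perturbative. We add a compactness proof of the smoothing estimate that needs only the spectral hypothesis, and a modulation that makes the acceleration of the soliton integrable in time despite the internal mode. Section 4 proves Theorem 3, by evaluating an action on an explicit solution of the cubic equation.

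We write $u=u_1+iu_2$ for real and imaginary parts, $\langle u,v\rangle=\re\int u\bar v$, $\|\cdot\|$ for the $L^2$ norm, and $\jx=1+|x|$.

\section{Preliminaries}

\subsection{Solitary waves}

By Sturm's theory (see \cite{We1}), $L_-\ge0$ has kernel $\R\phi$, while $L_+$ has kernel $\R\phi'$ and exactly one negative eigenvalue. Let $Z_\nu$ be the Banach space of $C^2$ functions with $u,u',u''=O(e^{-\nu|x|})$. In the variables $p=\frac{Y+X}2$, $q=\frac{Y-X}2$, system \eqref{sysL} reads
\[
\mathcal H\binom pq=\lambda\binom pq,\qquad \mathcal H=\begin{pmatrix}L_0&L_1\\-L_1&-L_0\end{pmatrix},\qquad L_0=\frac{L_++L_-}2,\quad L_1=-\phi^2f'(\phi^2).
\]

\begin{stat}{Lemma 1}
Let $\omega_0$ be admissible and $\nu>0$ small. Near $\omega_0$, the map $\omega\mapsto\phi_\omega\in Z_\nu$ is defined and $C^1$, and $\Lambda=\partial_\omega\phi_\omega$ satisfies $L_+\Lambda=-\phi$. Under $(\Sigma_1)$, the internal mode satisfies $\langle X,Y\rangle>0$ and extends to a $C^1$ family $(X_\omega,Y_\omega,\lambda_\omega)\in Z_\nu^2\times\R$ with the same parity.
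\end{stat}

\begin{proof}
For $\kappa>\nu$, the operator $-\partial_x^2+\kappa^2$ is an isomorphism from $Z_\nu$ onto the continuous functions that are $O(e^{-\nu|x|})$. A potential vanishing at infinity is a compact perturbation. So $L_+$ is invertible on even functions, and the implicit function theorem gives the first claim.

Likewise $\mathcal H-\lambda$ is Fredholm of index $0$. Its kernel is a line. The eigenvalue is algebraically simple, since $\int(p^2-q^2)=\langle X,Y\rangle=\lambda^{-1}\langle L_-X,X\rangle>0$. Under $(\Sigma_1)$ we have $h\in C^2$, so the potentials are $C^1$ in $\omega$, and the implicit function theorem applies again.
\end{proof}

\subsection{Conjugate identity}

Let $R=\phi'/\phi$, $S=\partial_x-R$, $S^*=-\partial_x-R$ and $M_\pm=-\partial_x^2+\omega+a^\pm$. With $s=\phi^2$, the profile equation gives
\begin{equation}\label{R}
R^2=\omega-\frac{F(s)}s,\qquad R'=\frac{F(s)}s-f(s),\qquad R''=2R\Big(f(s)-\frac{F(s)}s-sf'(s)\Big).
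\end{equation}
Thus $R,R',R''$ are bounded and continuous. The potentials $V_+$ of $L_+$ and $V_-$ of $M_-$ (including $\omega$) are $V_\pm=R^2\pm3R'+R''/R$. We recover the identities of \cite{CGNT,Ma1,R1}:
\begin{equation}\label{conj}
S^*S=L_-,\qquad SS^*=M_+,\qquad SL_+S^*=S^*M_-S .
\end{equation}
The last one holds in the sense of distributions on $C^3$ functions. Indeed, the difference of its two sides is
\[
6\partial_xR'\partial_x+2R'''-\partial_x(V_+-V_-)\partial_x-((V_++V_-)R)'+(V_+-V_-)R^2=0 .
\]
The transformed system is
\begin{equation}\label{sysM}
M_-V=\lambda W,\qquad M_+W=\lambda V .
\end{equation}
With $V=r+d$, $W=r-d$ and $b^\pm=(a^-\pm a^+)/2$, it becomes
\begin{equation}\label{sysr}
-r''+(\omega-\lambda)r=-b^+r-b^-d,\qquad -d''+(\omega+\lambda)d=-b^-r-b^+d .
\end{equation}

\begin{stat}{Lemma 2}
For $\lambda\ne0$, the formulas $V=S^2X$, $W=\lambda^{-1}M_-V$ define a bijection between the solutions of \eqref{sysL} and those of \eqref{sysM}. The vectors $(X,X',Y,Y')$ and $(V,V',W,W')$ are obtained from each other by matrices whose entries are polynomials in $\lambda^{\pm1},R,R',R'',V_\pm$. The bijection preserves parity and boundedness.
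\end{stat}

\begin{proof}
The solutions of \eqref{sysL} correspond to the $C^3$ solutions $P$ of $SL_+S^*P=\lambda^2P$, through
\[
P=SX,\qquad Y=\lambda^{-1}S^*P,\qquad X=\lambda^{-1}L_+Y .
\]
Those of \eqref{sysM} correspond to the $C^3$ solutions of $S^*M_-SP=\lambda^2P$, through
\[
P=\lambda^{-1}S^*W,\qquad V=SP,\qquad W=\lambda^{-1}M_-V .
\]
By \eqref{conj}, these two equations for $P$ coincide. The relations above, with $X'=RX+P$ and $W'=-RW-\lambda P$, express both vectors in terms of $(P,P',P'',P''')$, and conversely. Finally, bounded solutions have bounded derivatives.
\end{proof}

\subsection{Behaviour at infinity}

Suppose that $-u''+\kappa^2u=b\in L^1$, with $\re\kappa\ge0$, and that $u,u'$ vanish at $\pm\infty$. Then
\begin{equation}\label{green}
(u'+\kappa u)(x)=\int_x^\infty e^{-\kappa(y-x)}b(y)\,dy,\qquad (u'-\kappa u)(x)=-\int_{-\infty}^xe^{-\kappa(x-y)}b(y)\,dy .
\end{equation}
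In particular $\|u'\|_\infty+|\kappa|\|u\|_\infty\le2\|b\|_{L^1}$.

The potentials in \eqref{sysL} and \eqref{sysr}, apart from the constants, decay exponentially. So bounded solutions with $|\lambda|<\omega$ decay exponentially, together with their derivatives. For $\lambda=\omega$, a solution of \eqref{sysr} that is $o(|x|)$ has $r',d,d'$ exponentially decaying, and is therefore bounded.

The next lemma is due to Collot, Germain and Pacherie \cite{CGP}. We give a proof valid under $(H)$.

\begin{stat}{Lemma 3}
For real $\lambda$ with $|\lambda|>\omega$, system \eqref{sysL} has no non-zero solution tending to $0$ at $\pm\infty$.
\end{stat}

\begin{proof}
We may assume that $\lambda>\omega$ and that the solution is real, and either even or odd. By Levinson's theorem \cite[Ch.~3]{CL}, after normalization $(p,q)=e^{-\sqrt{\omega+\lambda}\,x}((0,1)+o(1))$ at $+\infty$. Hence $\hat X=-X$ and $Y$ are positive for large $x$. Let $x_0\ge0$ be minimal such that both are positive on $(x_0,\infty)$.

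We have $L_-\hat X=-\lambda Y$ and $L_+Y=-\lambda\hat X$. Put $\varphi=-\phi'$, which is positive on $(0,\infty)$. For $x\ge x_0$,
\[
\phi\hat X'-\phi'\hat X=-\lambda\int_x^\infty\phi Y<0,\qquad \varphi Y'-\varphi'Y=-\lambda\int_x^\infty\varphi\hat X<0 .
\]
So $\hat X/\phi$ and $Y/\varphi$ decrease on $(x_0,\infty)$, which forces $x_0=0$. Then $\hat X(0)>0$ and $\hat X'(0)<0$, so $\hat X$ is neither odd nor even.
\end{proof}

\section{Counting internal modes}

\begin{stat}{Lemma 4}
The operator $M_+$ is positive definite. The operator $M_-$ is positive definite if and only if (VK) holds.
\end{stat}

\begin{proof}
Both operators have essential spectrum $[\omega,\infty)$. We have $M_+=SS^*$, and $S^*u=0$ only for multiples of $1/\phi\notin L^2$. So $M_+>0$.

Using $M_+^{-1}$, and the inverse of $L_-$ on $\phi^\perp$, we see that $S:H^2\to H^1$ and $S^*:H^2\to H^1\cap\phi^\perp$ are onto. Moreover $\ker S=\R\phi$ and $S^*\phi=-2\phi'$. By \eqref{conj}, $\langle L_+S^*P,S^*P\rangle=\langle M_-SP,SP\rangle$. Hence $M_->0$ if and only if the form of $L_+$ is non-negative on $\phi^\perp$ and vanishes there only on $\R\phi'$.

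If $\langle\phi,\Lambda\rangle=0$, this fails because of $\Lambda$. Otherwise $H^1=\R\Lambda\oplus(H^1\cap\phi^\perp)$ is an $L_+$-orthogonal decomposition, and $\langle L_+\Lambda,\Lambda\rangle=-\langle\phi,\Lambda\rangle$. As $L_+$ has one negative direction and kernel $\R\phi'$, the property then holds exactly when $\langle\phi,\Lambda\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(i) Equip $H^1\times H^1$ with the scalar product $(\cdot,\cdot)_M$ given by the form $\langle M_-V,V\rangle+\langle M_+W,W\rangle$. The operator $K(V,W)=(M_-^{-1}W,M_+^{-1}V)$ is bounded and self-adjoint, its quadratic form is $2\langle V,W\rangle$, and
\[
\cQ_\omega=((1-\omega K)\,\cdot,\cdot)_M .
\]
It is a compact perturbation of the corresponding operator with $a^\pm=0$, whose spectrum is $[-\omega^{-1},\omega^{-1}]$. So its spectrum above $\omega^{-1}$ consists of eigenvalues $\lambda^{-1}$, whose eigenvectors are the $H^1$ solutions of \eqref{sysM}. By Lemma 2, the number of internal modes is the negative index of $\cQ_\omega$ on $H^1\times H^1$.

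The form is continuous on $\mathcal X$ for the norm $|V(0)|+\|V'\|+\|W'\|+\|V-W\|$. Elements of $\mathcal X$ are $o(|x|^{1/2})$, so smooth truncation at scale $n\to\infty$ shows that $H^1\times H^1$ is dense. The index on $\mathcal X$ is therefore the same. The kernel of $\cQ_\omega$ consists of the solutions of \eqref{sysM} with $\lambda=\omega$ that lie in $\mathcal X$. By Section 1.3 these are the bounded solutions, and Lemma 2 concludes.

(ii) If $\cQ_\omega>0$, then $\langle M_-V,V\rangle=\cQ_\omega(V,0)>0$ for $V\ne0$, so (VK) holds. The equivalence now follows from (i).

(iii) The matrix $\left(\begin{smallmatrix}\omega+a^-&-\omega\\-\omega&\omega+a^+\end{smallmatrix}\right)$ is non-negative at every point, so $\cQ_\omega\ge0$. If $\cQ_\omega(V,W)=0$, then $V=W$ is a constant $k$ and $(k,k)$ is annihilated by this matrix. Thus $a^+k\equiv0$, and $k=0$.
\end{proof}

Under $(\Sigma_1)$, \emph{the internal mode is even}. Being unique, it is even or odd. It maximizes the Rayleigh quotient of $K$, and so does $(|V|,|W|)$. If it were odd, this would give a second mode.

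\begin{proof}[Proof of Corollary 1]
For $g=s^\sigma$ we have $a^+=-b$ and $a^-=(2\sigma-1)b$, where $b=\frac{\sigma-1}{\sigma+1}\phi^{2\sigma}$. Also $\omega=\frac{s_\omega}2-\frac{s_\omega^\sigma}{\sigma+1}$.

If $\sigma\le\frac12$, every $\omega>0$ is admissible, $a^+>0$ and $a^-\ge0$. Theorems 1(iii) and 2 apply.

Let $\sigma>1$. Then $s_\omega$ increases with $\omega$ up to the value $s_*$ given by $s_*^{\sigma-1}=\frac{\sigma+1}{2\sigma}$. The condition in Theorem 1(iii) reduces to $(2\sigma-1)b\le(2\sigma-2)\omega$, that is, to $s_\omega^{\sigma-1}\le\frac{\sigma+1}{2\sigma+1}$. This is the stated range.

Since $a^->0$, (VK) holds for all admissible $\omega$. As $\omega\uparrow\omega_{\max}$, the profile converges locally uniformly to the equilibrium $\sqrt{s_*}$, at which $f=F/s=\omega_{\max}$. Hence $\omega+a^+=\omega+f-2F/s\to0$ locally uniformly, while $\omega+a^-\le C$. For $W\in C_c^\infty$ and $\theta>0$,
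\[
\lim\cQ_\omega(\theta W,W)\le(1+\theta^2)\|W'\|^2-(2\omega_{\max}\theta-C\theta^2)\|W\|^2 .
\]
For small fixed $\theta$, the right side is negative on subspaces of arbitrarily large dimension. Theorem 1(i) concludes.
\end{proof}

\section{Asymptotic stability}

We prove Theorem 2. In this section $\phi,\Lambda,X,Y,\lambda,\mathcal H$ without index refer to $\omega_0$. Under $(\Sigma_0)$, set $z=0$ and omit everything that involves the internal mode.

\subsection{Modulation decomposition}

Let $Lu=L_+u_1+iL_-u_2$. Let $E$ be the real span of the functions
\[
(e_j)_j=(i\phi,\ \phi',\ \Lambda,\ ix\phi,\ Y,\ iX).
\]
Since $L_+\Lambda=-\phi$ and $L_-(x\phi)=-2\phi'$, the operator $-iL$ preserves $E$, and its eigenvalues there are $0$ and $\pm i\lambda$. The matrix $(\langle e_j,ie_k\rangle)$ is invertible. Indeed $\langle\phi,\Lambda\rangle$, $\langle x\phi,\phi'\rangle$ and $\langle X,Y\rangle$ are non-zero, \eqref{sysL} gives $\langle\phi,Y\rangle=\langle\Lambda,X\rangle=0$, and the other entries vanish by parity or reality.

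For $z=z_1+iz_2$, define the even function $U=\phi_\omega+z_1Y_\omega+iz_2X_\omega$. By Proposition 1 and the implicit function theorem, there are $C^1$ functions $\beta,y,\gamma,\omega,z$ of $t\ge0$ such that
\[
\psi(t,x+y)=e^{i(\beta x+\gamma)}(U+v)(t,x),\qquad \|v\|_{H^1}+|z|+|\beta|+|\omega-\omega_0|\le C\epsilon,
\]
and
\begin{equation}\label{orth}
\langle v,U\rangle=\langle v,i\partial_xU\rangle=\langle v,i\Lambda\rangle=\langle v,x\phi\rangle=\langle v,iY\rangle=\langle v,X\rangle=0 .
\end{equation}
It matters that the first two conditions involve the full profile $U$.

Fix $\nu\in(0,1)$ such that Lemma 1 holds with $2\nu$, and put $\rho=e^{-\delta\nu|x|/2}$. Then $|U|^{2\delta}$, the potentials of $\mathcal H$, and all the profiles that appear below are $O(\rho^4)$. For a large constant $A$, put
\[
\zeta_A=(\cosh x)^{-1/A},\qquad \cN^2=\|\partial_x(\zeta_Av)\|^2+\|\rho v\|^2 .
\]
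Constants $C$ are independent of $A$, $\epsilon$ and time. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\epsilon$ for fixed $A$, uniformly in time. The letter $\eta$ denotes any quantity of the form $CA^{-1/2}+o(1)$.

For $A$ large, $\rho^{1/2}\le e^{-|x|/A}\le\zeta_A\le2e^{-|x|/A}$ and $|\zeta_A'|\le\zeta_A/A$. The Cauchy--Schwarz inequality gives $|\zeta_Av|\le C\jx^{1/2}\cN$. Consequently
\begin{equation}\label{N}
\|\rho\,\partial_xv\|+\|\partial_xv\|_{L^2(|x|\le2A)}+A^{-1}\|v\|_{L^2(|x|\le2A)}\le C\cN,\qquad \|\rho v\|_{L^2(|x|\ge A)}\le\eta\cN .
\end{equation}

Set $m=(\dot\beta,m_\gamma,m_y,\dot\omega,m_z)$, where
\[
m_\gamma=\dot\gamma-\beta\dot y+\beta^2-\omega,\qquad m_y=\dot y-2\beta,\qquad m_z=\dot z+i\lambda_\omega z .
\]
With $\mathcal M=\dot\beta x+m_\gamma+im_y\partial_x$, equation \eqref{NLS} becomes
\[
i\partial_tv+\partial_x^2v-\omega v+h(U+v)-h(U)=\mathcal Mv+\Theta-\mathcal R,
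\]
where
\[
\Theta=\mathcal MU-i\dot\omega\,\partial_\omega U-i(\re m_z)Y_\omega+(\im m_z)X_\omega,\qquad \mathcal R=h(U)-h(\phi_\omega)-Dh(\phi_\omega)(U-\phi_\omega).
\]
We use this equation in two forms. By $(H)$, $|h(U+v)-h(U)-h(v)|\le C|U|^{2\delta}|v|$, as one sees by separating the cases $|v|\le|U|$ and $|v|\ge|U|$. So
\begin{equation}\label{form1}
i\partial_tv=-\partial_x^2v-h(v)+(\omega+\mathcal M)v+\mathcal K,\qquad |\mathcal K|\le C\rho^4(|v|+|m|+|z|^2).
\end{equation}
Next, let $\Theta_0$ be the expression $\Theta$ with all profiles frozen at $(\omega,z)=(\omega_0,0)$. The map $m\mapsto\Theta_0$ is a linear bijection onto $iE$. Let $h_2$ be the quadratic term of $h(\phi+u)$ at $u=z_1Y+iz_2X$:
\[
h_2=\phi f'(\phi^2)(|u|^2+2u_1u)+2\phi^3f''(\phi^2)u_1^2 .
\]
The derivative $Dh$, and also $D^2h$ under $(\Sigma_1)$, is uniformly continuous on bounded sets. Hence
\begin{equation}\label{form2}
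i\partial_tv=Lv+\Theta_0-h_2+\mathcal E,\qquad |\mathcal E|\le o(1)\big(|v|+\rho^4|m|+\rho^4|z|^2\big)+C|m|\big(\jx|v|+|\partial_xv|\big).
\end{equation}

\begin{stat}{Lemma 5}
We have $|\langle v,ie_j\rangle|\le C\epsilon\cN$ and $|m|\le o(1)\cN+C|z|^2$.
\end{stat}

\begin{proof}
The conditions \eqref{orth} read $\langle v,\varphi_j\rangle=0$, where $\varphi_j-ie_j$ and its $x$-derivative are $O(\epsilon\rho^4)$. This gives the first bound. Differentiating in time,
\[
\langle i\partial_tv,i\varphi_j\rangle=-\langle v,\partial_t\varphi_j\rangle=O(\epsilon)(\cN+|m|).
\]
Insert \eqref{form2}. Since $Le_j\in iE$, we have $\langle Lv,i\varphi_j\rangle=-\langle v,Le_j\rangle+O(\epsilon\cN)=O(\epsilon\cN)$. Also $\langle\mathcal E,i\varphi_j\rangle=o(1)(\cN+|m|+|z|^2)$. Therefore
\[
|\langle\Theta_0,e_j\rangle|\le o(1)(\cN+|m|)+C|z|^2 .
\]
Finally $|m|\le C\sum_j|\langle\Theta_0,e_j\rangle|$, because the matrix $(\langle e_j,ie_k\rangle)$ is invertible.
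\end{proof}

\subsection{Virial estimate}

Let $\Phi$ be real, smooth and bounded together with its derivatives. Put $\mathcal I_\Phi=\int\Phi\im(\bar v\,\partial_xv)$. Then $\dot{\mathcal I}_\Phi=\langle i\partial_tv,2\Phi\partial_xv+\Phi'v\rangle$, and \eqref{form1} gives
\begin{equation}\label{vir}
\begin{split}
\dot{\mathcal I}_\Phi={}&2\int\Phi'|\partial_xv|^2-\frac12\int\Phi'''|v|^2+\int\Phi'\big(F(|v|^2)-|v|^2f(|v|^2)\big)\\
&-\dot\beta\int\Phi|v|^2-m_y\int\Phi'\im(\bar v\,\partial_xv)+\langle\mathcal K,2\Phi\partial_xv+\Phi'v\rangle .
\end{split}
\end{equation}
For $H^1$ solutions this is justified by the usual mollification. One applies it to $e^{i(\beta x+\gamma)}v$ in the original frame, which solves a Schr\"odinger equation with a source in $C_tL^2_x$.

\begin{stat}{Lemma 6}
We have $|\dot\beta|+\big|\frac d{dt}\|U\|^2\big|\le C(\cN^2+|z|^4)$.
\end{stat}

\begin{proof}
By \eqref{orth} and the evenness of $U$, the conserved mass and momentum are
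\[
\|\psi\|^2=\|U\|^2+\|v\|^2,\qquad \im\int\bar\psi\,\partial_x\psi=\beta\|\psi\|^2+\mathcal I_1 .
\]
By \eqref{form1}, $\frac d{dt}\|v\|^2=2\langle\mathcal K,iv\rangle$. By \eqref{vir} with $\Phi=1$, $\dot{\mathcal I}_1=-\dot\beta\|v\|^2+2\langle\mathcal K,\partial_xv\rangle$. Thus
\[
\frac d{dt}\|U\|^2=-2\langle\mathcal K,iv\rangle,\qquad \dot\beta\,\|U\|^2=-2\langle\mathcal K,\partial_xv\rangle .
\]
We conclude with \eqref{N} and Lemma 5.
\end{proof}

\begin{stat}{Proposition 2}
For $A$ large, $\epsilon$ small depending on $A$, and all $T>0$,
\[
\int_0^T\cN^2\le CA\epsilon^2+C\int_0^T\big(\|\rho v\|^2+|z|^4\big).
\]
\end{stat}

\begin{proof}
Take $\Phi=\int_0^x\zeta_A^2$, so that $|\Phi|\le\min(|x|,CA)$ and $|\mathcal I_\Phi|\le CA\epsilon^2$. Let $u=\zeta_Av$. The first two terms of \eqref{vir} add up to
\[
2\|\partial_xu\|^2+\int(\ln\zeta_A)''|u|^2=2\|\partial_xu\|^2-\frac1A\int\sech^2(x)\,|u|^2\ge2\cN^2-C\|\rho v\|^2 .
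\]
The third term is at most $CJ$ in size, where $J=\int e^{2\delta|x|/A}|u|^{2+2\delta}$. As in \cite{KMM}, we integrate by parts on each half-line. The boundary terms have the favourable sign, so
\[
\frac{2\delta}AJ\le(2+2\delta)\int e^{2\delta|x|/A}|u|^{1+2\delta}|\partial_xu|\le C\|v\|_\infty^\delta J^{1/2}\|\partial_xu\| .
\]
Hence $J\le CA^2\epsilon^{2\delta}\cN^2$.

By Lemma 6, the fourth term is $O(A\epsilon^2)(\cN^2+|z|^4)$. The fifth equals $-m_y\im\int\bar u\,\partial_xu$, which is $O(\epsilon|m|\cN)$. The last is at most $C(\|\rho v\|+|m|+|z|^2)\cN$ in size, since $|\Phi|\le|x|$. With Lemma 5 we obtain
\[
\dot{\mathcal I}_\Phi\ge\cN^2-C(\|\rho v\|^2+|z|^4),
\]
and we integrate in time.
\end{proof}

\subsection{Smoothing estimate}

The spectral hypothesis enters through the following lemma. Its constant is independent of the support of $\bw$.

\begin{stat}{Lemma 7}
For all $\tau\in\R$ and all compactly supported $\bw=(p,q)\in H^1(\R;\C^2)$,
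\[
\|\rho\bw\|\le C\|(\mathcal H-\tau)\bw\|_{L^1}+C\sum_j\Big|\int(p\bar e_j-qe_j)\Big| .
\]
\end{stat}

\begin{proof}
Otherwise there are $\tau_n$ and $\bw_n$ with $\|\rho\bw_n\|=1$ for which the terms on the right tend to $0$. Each component $u_n$ of $\bw_n$ solves
\[
-u_n''+\kappa_n^2u_n=b_n,\qquad \kappa_n^2=\omega_0\mp\tau_n,\qquad |b_n|\le|(\mathcal H-\tau_n)\bw_n|+C\rho^4|\bw_n| .
\]
So $b_n$ is bounded in $L^1$, and \eqref{green} gives $\|u_n'\|_\infty+|\kappa_n|\|u_n\|_\infty\le C$. If $|\tau_n|\to\infty$ along a subsequence, this contradicts $\|\rho\bw_n\|=1$. So we may assume $\tau_n\to\tau$.

The $\bw_n$ are equi-Lipschitz and $|\bw_n|\le C\jx$. Along a subsequence they converge locally uniformly to some $\bw=(p,q)$, with
\[
\|\rho\bw\|=1,\qquad \mathcal H\bw=\tau\bw,\qquad \int(p\bar e_j-qe_j)=0\ \text{ for all }j .
\]
Moreover $b_n\to b$ in $L^1$, with $b=O(\rho^3)$. Hence \eqref{green} passes to the limit for each component $u$. There are three cases.
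\begin{itemize}
\item If $\kappa^2>0$, then $2\kappa u=e^{-\kappa|\cdot|}*b$ tends to $0$ at $\pm\infty$.
\item If $\kappa=0$, then $u'$ decays exponentially at both ends, so $u$ is bounded.
\item If $\kappa^2<0$, then \eqref{green} holds for both square roots $\pm\kappa$, because the $u_n$ have compact support. So $u'+\kappa u$ and $u'-\kappa u$ both tend to $0$ at $\pm\infty$, and so does $u$.
\end{itemize}
Thus $\bw$ is bounded, and Lemma 3 gives $|\tau|\le\omega_0$. By $(\Sigma_0)$ or $(\Sigma_1)$, and by the description of $\ker L_\pm$ when $\tau=0$, $\bw$ is a complex combination of the pairs $(e_k,\bar e_k)$. But $\int(e_k\bar e_j-\bar e_ke_j)=2i\langle e_k,ie_j\rangle$ is an invertible matrix. So $\bw=0$, a contradiction.
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_A=\chi(\cdot/A)$ and $w=\chi_Av$. By \eqref{form2},
\begin{equation}\label{eqw}
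i\partial_tw=Lw+\Theta_0-h_2+\mathcal F,\qquad \mathcal F=2\chi_A'\partial_xv+\chi_A''v+\chi_A\mathcal E-(1-\chi_A)(\Theta_0-h_2).
\end{equation}
We measure sources in the Hilbert norm defined by $\|b\|_*^2=\int|b|^2(\rho^2+A^{-1}\mathbf 1_{|x|\le2A})^{-1}$. It satisfies $\|b\|_{L^1}\le C\|b\|_*$ and $\|b\|_*\le\|b/\rho\|$. If $b$ is supported in $[-2A,2A]$, then also $\|b\|_*\le A^{1/2}\|b\|$.

By \eqref{N}, the first two terms of $\mathcal F$ have $*$-norm at most $CA^{-1/2}\cN$. By \eqref{form2} and Lemma 5, the third has $*$-norm $o(1)(\cN+|z|^2)$. The fourth carries a factor exponentially small in $A$. Therefore
\begin{equation}\label{F}
\|\mathcal F\|_*\le\eta(\cN+|z|^2),\qquad \|\Theta_0-h_2\|_*\le\eta\cN+C|z|^2,\qquad |\langle w,ie_j\rangle|\le\eta\cN .
\end{equation}

\begin{stat}{Proposition 3}
For all $T>0$,
\[
\int_0^T\|\rho v\|^2\le CA\epsilon^2+C\int_0^T|z|^4+\eta\int_0^T\cN^2 .
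\]
\end{stat}

\begin{proof}
We may assume $T>2$. Let $\theta(t)\in[0,1]$ be smooth, supported in $[0,T]$ and equal to $1$ on $[1,T-1]$, with $|\theta'|\le2$. The pair $\bw=\theta(w,\bar w)$ has compact support in $(t,x)$ and satisfies
\[
i\partial_t\bw=\mathcal H\bw+(b,-\bar b),\qquad b=\theta(\Theta_0-h_2+\mathcal F)+i\theta'w .
\]
Take the Fourier transform in $t$ and apply Lemma 7 at each frequency $\tau$, bounding the $L^1$ norm by $\|\cdot\|_*$. Plancherel's theorem gives
\[
\int\theta^2\|\rho w\|^2\,dt\le C\int\|b\|_*^2\,dt+C\sum_j\int\theta^2|\langle w,ie_j\rangle|^2\,dt .
\]
We now use \eqref{F}, the bound $\|w\|_*\le CA^{1/2}\epsilon$ on the two end intervals, and $\|\rho(v-w)\|\le\eta\cN$ from \eqref{N}.
\end{proof}

\subsection{Damping of the internal mode}

\begin{stat}{Proposition 4}
Assume $(\Sigma_1)$. For $A$ large, $\epsilon$ small depending on $A$, and all $T>0$,
\[
\int_0^T|z|^4\le CA\epsilon^2+\eta\int_0^T\cN^2 .
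\]
\end{stat}

\begin{proof}
Let $(\tilde p,\tilde q)$ correspond to $(\tilde X,\tilde Y)$, and put $\ell(u)=\int(\tilde pu-\tilde q\bar u)$. Since $\mathcal H(\tilde p,\tilde q)=2\lambda(\tilde p,\tilde q)$, we have $\ell(-iLu)=-2i\lambda\,\ell(u)$ for decaying $u$. As $-2i\lambda$ is not an eigenvalue of $-iL$ on $E$, the form $\ell$ vanishes on $E$. In particular $\ell(i\Theta_0)=0$. Next,
\[
\ell(ih_2)=i\int\big(\tilde Y\re h_2+i\tilde X\im h_2\big)=i\big(\Gamma z^2+\Gamma'|z|^2+\Gamma''\bar z^2\big),
\]
where $\Gamma$ is given by \eqref{FGR} and $\Gamma',\Gamma''$ are constants. By \eqref{eqw} and \eqref{F}, the function $\xi=\ell(w)$ satisfies
\[
\big|\dot\xi+2i\lambda\xi-i(\Gamma z^2+\Gamma'|z|^2+\Gamma''\bar z^2)\big|\le\eta(\cN+|z|^2).
\]
By \eqref{N}, $|\xi|\le CA^{3/2}\cN$. By Lemma 5, $|z|\,|\dot z+i\lambda z|\le o(1)(\cN+|z|^2)$. Hence the functional
\[
\mathcal J=\bar z^2\xi-\frac{\Gamma'}{2\lambda}z\bar z^3-\frac{\Gamma''}{4\lambda}\bar z^4
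\]
satisfies $\big|\dot{\mathcal J}-i\Gamma|z|^4\big|\le\eta(\cN^2+|z|^4)$. Since $|\mathcal J|\le CA\epsilon^2$ and $\Gamma\ne0$, integration gives the claim.
\end{proof}

\subsection{Conclusion}

Propositions 2, 3 and 4 give $\int_0^T\cN^2\le CA\epsilon^2+\eta\int_0^T\cN^2$. We fix $A$ large and then take $\epsilon$ small, so that $\eta\le\frac12$. Letting $T\to\infty$,
\[
\int_0^\infty\big(\cN^2+|z|^4\big)\,dt\le CA\epsilon^2 .
\]
By \eqref{form1} and Lemma 5, the functions $\|\rho v\|^2$ and $|z|^4$ have bounded time derivatives. Being integrable, they tend to $0$. As $v$ is bounded in $H^1$, it tends to $0$ uniformly on bounded intervals.

By Lemma 6, $\beta$ and $\|U\|^2$ converge. Since $z\to0$, so does $\|\phi_{\omega(t)}\|^2$, and (VK) implies that $\omega(t)$ converges. This proves \eqref{AS} and Theorem 2. \qed

\section{Small frequencies}

We prove Theorem 3. The scaling $\psi\mapsto\omega^{-1/2}\psi(t/\omega,x/\sqrt\omega)$ reduces the frequency to $1$ and replaces $g(s)$ by $g(\omega s)/\omega$. It preserves $(\Sigma_0)$, $(\Sigma_1)$ and $\mu_\omega$, and it divides $\int(a^++a^-)$ by $\sqrt\omega$. From now on $g$ denotes the rescaled function. Then $\varepsilon'=\sup_{[0,3]}|g'|$ tends to $0$ with $\omega$, and $\mu:=\mu_\omega\le C\varepsilon'$.

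Let $Q=\sqrt2\sech x$. The operator $-\partial_x^2+1-3Q^2$ is invertible on the even functions of $Z_{1/2}$. The contraction principle therefore gives $\|\phi-Q\|_{Z_{1/2}}\le C\varepsilon'$. In particular $|b^\pm|\le C\mu e^{-|x|}$.

\subsection{Existence or absence of the internal mode}

This is a weak coupling problem, in the spirit of \cite{Si,R1,R2}. In the variables of \eqref{sysr},
\[
\tfrac12\cQ_1=\int(r')^2+(d')^2+2d^2+b^+(r^2+d^2)+2b^-rd .
\]
Let $k^2=\|r'\|^2+\|d\|_{H^1}^2$. Since $|r(x)-r(0)|\le|x|^{1/2}k$, we get, for $\mu$ small,
\[
\tfrac12\cQ_1\ge(1-C\mu)k^2-C\mu|r(0)|k+r(0)^2\int b^+\ge\tfrac12k^2+r(0)^2\Big(\int b^+-C\mu^2\Big),
\]
with absolute constants. With Theorem 1(ii), this proves Theorem 3(i).

Suppose instead that $\int b^+<0$. Then $\cQ_1$ is negative at $(V,W)=(1,1)$ and positive definite on the hyperplane $r(0)=0$. So it cannot be non-positive on a plane. Hence its index is $1$ and its kernel is trivial. Since $a^-$ is small, $M_->0$ and (VK) holds. By Theorem 1(i), there is exactly one internal mode and no resonance.

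In the setting of Theorem 3(ii), put $\varepsilon=a\omega^{\sigma-1}$. Then $g^{(j)}(s)=\varepsilon(1+o(1))\frac{d^j}{ds^j}s^\sigma$ uniformly on $(0,3]$, for $j\le2$, as $\omega\to0$. So $\varepsilon'=O(|\varepsilon|)$ and
\[
\int b^+=\varepsilon\,\frac{(\sigma-1)^2}{\sigma+1}\int Q^{2\sigma}+o(\varepsilon).
\]
This settles the case $a>0$. For $a<0$, only \eqref{FGR} remains.

\subsection{The Fermi golden rule}

For $k>0$, let $I_k=\int e^{ix}\sech^kx\,dx$. In terms of Euler's Beta function, $I_k=2^{k-1}B(\frac{k+i}2,\frac{k-i}2)>0$.

\begin{stat}{Proposition 5}
Let $a<0$. For a suitable normalization of $(X,Y)$ and a suitable choice of $(\tilde X,\tilde Y)$,
\[
\Gamma=\varepsilon\,2^{\sigma+1}\,\frac{\sigma(\sigma-1)(2\sigma^3-3\sigma^2+6\sigma-4)}{(\sigma+1)(2\sigma^2-2\sigma+1)}\,I_{2\sigma+1}+o(\varepsilon).
\]
\end{stat}

\begin{proof}
\emph{Step 1: an explicit solution of the cubic equation.} Here $z,w$ are formal variables. We compute modulo $z^3$ and $w^2$, and write $u_{jk}$ for the coefficient of $z^jw^k$ in $u$. Put $\mathcal D=z\partial_z-2w\partial_w$, $\cc=\sech x$, $\tn=\tanh x$, and
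\begin{gather*}
D=\cosh x+z+we^{ix}(1+2iz\sinh x),\\
N_+=1+z\cosh x-zwe^{ix},\qquad N_-=1-we^{ix}(2i\sinh x+4z).
\end{gather*}
These come from Hirota's two-soliton formula \cite{Hi} with complex parameters. Direct expansion gives
\begin{gather*}
DD''-(D')^2=N_+N_-,\\
\pm\big(D\,\mathcal DN_\pm-N_\pm\mathcal DD\big)+N_\pm''D-2N_\pm'D'+N_\pm(D''-D)=0 .
\end{gather*}
It follows that $\bp^0=\sqrt2N_+/D$ and $\bq^0=\sqrt2N_-/D$ satisfy $\bp^0\bq^0=2(\log D)''$ and solve
\begin{equation}\label{cubic}
-\bp''+\bp-\bp^2\bq=\mathcal D\bp,\qquad -\bq''+\bq-\bq^2\bp=-\mathcal D\bq .
\end{equation}
The first coefficients of $(\bp^0,\bq^0)$, with indices $00$, $10$ and $01$, are respectively
\[
(Q,Q),\qquad \sqrt2\,(\tn^2,-\cc^2),\qquad \sqrt2\,e^{ix}(-\cc^2,-\cc^2-2i\tn).
\]
Those of indices $20$ and $11$ are $O(e^{-|x|})$ and those of index $21$ are bounded; the same holds for their derivatives.

For $g=0$ we have $a^\pm=0$ and $S^2X=\cc\,(X/\cc)''$. The pair $(\bp^0_{10},\bq^0_{10})$ solves $\mathcal H(p,q)=(p,q)$, and corresponds under Lemma 2 to $(r,d)=(\sqrt2,0)$. The pair $(\bq^0_{01},\bp^0_{01})$ solves $\mathcal H(p,q)=2(p,q)$, and corresponds to $(r,d)=(4\sqrt2e^{ix},0)$.

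\emph{Step 2: the perturbed modes.} Let $(r,d)$ be the internal mode and $k=\sup(|r|+|d|)/\jx$. The right sides of \eqref{sysr} are $O(|\varepsilon|k)$ in $L^1$. By \eqref{green},
\[
\|r'\|_\infty+\sqrt{1-\lambda}\,\|r\|_\infty+\|d'\|_\infty+\|d\|_\infty\le C|\varepsilon|k .
\]
Hence $k\le|r(0)|+C|\varepsilon|k$, and we can normalize $r(0)=\sqrt2$. Then $r-\sqrt2$, $d$ and their derivatives are $O(\varepsilon\jx)$, and $1-\lambda=O(\varepsilon^2)$.

Put $\kappa_\pm=\sqrt{2\lambda\pm1}$. A Neumann series in $L^\infty$ solves
\[
\tilde r=4\sqrt2e^{i\kappa_-x}-\frac{i}{2\kappa_-}e^{i\kappa_-|\cdot|}*(b^+\tilde r+b^-\tilde d),\qquad \tilde d=-\frac1{2\kappa_+}e^{-\kappa_+|\cdot|}*(b^-\tilde r+b^+\tilde d).
\]
This is a bounded solution of \eqref{sysr} at $2\lambda$. The functions $\tilde r-4\sqrt2e^{ix}$, $\tilde d$ and their derivatives are $O(\varepsilon\jx)$.

By \eqref{R}, $R'=-\frac12Q^2+O(\varepsilon e^{-|x|})$, and $R(0)=0$. So the matrices of Lemma 2 are uniformly $O(\varepsilon)$-close to those for $g=0$. We obtain an internal mode $(p,q)$ and a bounded solution $(\tilde p,\tilde q)$ at $2\lambda$ such that
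\[
(p,q)=(\bp^0_{10},\bq^0_{10})+O(\varepsilon\jx),\qquad (\tilde q,\tilde p)=(\bp^0_{01},\bq^0_{01})+O(\varepsilon\jx),
\]
with the same estimates for the first derivatives.

\emph{Step 3: $\Gamma$ as the value of an action.} Define $(\bp,\bq)$ from $(\bp^0,\bq^0)$ by replacing the coefficients of indices $00$, $10$, $01$ with $(\phi,\phi)$, $(p,q)$, $(\tilde q,\tilde p)$. Set
\[
\mathcal S(\bp,\bq)=\int\big(\bp'\bq'+\bp\bq-\lambda\,\bq\,\mathcal D\bp-F(\bp\bq)\big)_{21}\,dx,
\]
where $F(\bp\bq)$ stands for the Taylor expansion at $\phi^2$. Every term of the integrand decays exponentially. Indeed, in the quadratic part the indices pair up as $(00,21)$, $(10,11)$ and $(20,01)$. For the last part we use $F^{(j)}(s)=O(s^{2-j})$ for $j\le3$, and the fact that $(\bp\bq)_{10}$ and $(\bp\bq)_{01}$ contain a factor $\phi$. So we may integrate by parts. Note also that $(\bq\mathcal D\bp)_{21}=-(\bp\mathcal D\bq)_{21}$.

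The functional $\mathcal S$ is affine in the coefficients of indices $21$, $11$ and $20$. These are multiplied respectively by the equations of $\phi$, of $(p,q)$ and of $(\tilde q,\tilde p)$. They therefore drop out, and
\[
\mathcal S(\bp,\bq)=-\int\Big(F\big((\phi+zp+w\tilde q)(\phi+zq+w\tilde p)\big)\Big)_{21}=-\Gamma .
\]
For the last equality, differentiate in $w$: the integral is the coefficient of $z^2$ in $\int(\tilde ph_2+\tilde q\bar h_2)$, which was identified in the proof of Proposition 4.

Let $\mathcal S_0$ be the same functional with $g=0$ and $\lambda=1$. It is a polynomial in the coefficients. Each of its monomials contains a factor of index $00$, $20$ or $11$. By \eqref{cubic}, $(\bp^0,\bq^0)$ is a critical point of $\mathcal S_0$. Moreover $\mathcal S_0$ is linear in the coefficients of $w$, so it equals its derivative in the direction $w\partial_w(\bp^0,\bq^0)$. Hence $\mathcal S_0(\bp^0,\bq^0)=0$.

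By Step 2 and the bound $\|\phi-Q\|_{Z_{1/2}}=O(\varepsilon)$, it follows that $\mathcal S_0(\bp,\bq)=O(\varepsilon^2)$. Since $F(s)=\frac{s^2}2-G(s)$ and $1-\lambda=O(\varepsilon^2)$, dominated convergence gives
\begin{equation}\label{mel}
\Gamma=-\int\big(G(\bp\bq)\big)_{21}+O(\varepsilon^2)=-\varepsilon\,2^{\sigma+1}\int\frac{(n^{\sigma+1})_{21}}{\sigma+1}+o(\varepsilon),\qquad n=(\log D)'' .
\end{equation}

\emph{Step 4: the integral.} From $\log D=\log\cosh x+\log(1+z\cc)+we^{ix}\dfrac{\cc+2iz\tn}{1+z\cc}$ we find
\begin{align*}
n_{00}&=\cc^2,&n_{01}&=e^{ix}(-2\cc^3-2i\cc\tn),\\
n_{10}&=\cc-2\cc^3,&n_{11}&=e^{ix}(6\cc^4-7\cc^2-2i\tn),\\
n_{20}&=3\cc^4-2\cc^2,&n_{21}&=e^{ix}(-4\cc+16\cc^3-12\cc^5+6i\cc^3\tn).
\end{align*}
The last integrand in \eqref{mel} is
\begin{align*}
&n_{00}^\sigma n_{21}+\sigma n_{00}^{\sigma-1}(n_{10}n_{11}+n_{20}n_{01})+\tfrac12\sigma(\sigma-1)n_{00}^{\sigma-2}n_{10}^2n_{01}\\
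&\quad=e^{ix}\cc^{2\sigma-1}\Big\{-(\sigma^2+6\sigma+4)\cc^2+4(\sigma+1)(\sigma+4)\cc^4-2(\sigma+2)(2\sigma+3)\cc^6\\
&\hspace{3.3cm}-i\tn\big[\sigma(\sigma+1)(1-4\cc^2)+2(\sigma-1)(2\sigma+3)\cc^4\big]\Big\}.
\end{align*}
Integration by parts gives $\int i\tn\,\cc^ke^{ix}=-I_k/k$ and $I_{k+2}=\frac{k^2+1}{k(k+1)}I_k$. So the integral equals
\begin{multline*}
\frac{\sigma(\sigma+1)}{2\sigma-1}I_{2\sigma-1}-\Big(\sigma^2+6\sigma+4+\frac{4\sigma(\sigma+1)}{2\sigma+1}\Big)I_{2\sigma+1}+(10\sigma+4)I_{2\sigma+3}\\
=-\frac{\sigma(\sigma-1)(2\sigma^3-3\sigma^2+6\sigma-4)}{(\sigma+1)(2\sigma^2-2\sigma+1)}I_{2\sigma+1}.
\end{multline*}
Inserting this in \eqref{mel} proves the proposition.
\end{proof}

The polynomial $2\sigma^3-3\sigma^2+6\sigma-4$ is increasing and equals $1$ at $\sigma=1$. So $\Gamma\ne0$ for every $\sigma>1$ and all small $\omega$, and $(\Sigma_1)$ holds. With Theorem 2, this proves Theorem 3(ii).

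Finally, an analytic $g\not\equiv0$ falls under (ii), with $\sigma$ an integer. If $g\equiv0$ near $0$, small solutions solve the cubic equation, for which asymptotic stability fails \cite{Ma1}. This completes the proof of Theorem 3. \qed

\end{document}
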